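\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\begin{document}

\title{Tree-like and complete phases of feedback networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the feedback network model of White, Kej\v zar, Tsallis, Farmer and White, in which a self-avoiding search of random length either closes a cycle or fails and adds a node. Their simulations did not reject the hypothesis that the degree distribution is a generalized $q$-exponential. We prove that this hypothesis is false in general, and that the model has at least two phases. With unbiased routing, attachment parameter $0\le\alpha<1$ and distance decay parameter $\beta$ near $1$, the network stays tree-like forever with high probability, and its degree distribution stays near an explicit law. For $0<\alpha<1$ no choice of the fitting parameters approaches it. With $\alpha=0$ and any routing parameter, the network becomes asymptotically complete with positive probability if and only if $\beta>2$. In that phase we find the growth law, including its constant, and there is no limiting degree distribution.
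\end{abstract}

\maketitle

\section{INTRODUCTION}

We determine the long-time behavior of the feedback network model of White \emph{et al.} \cite{White} in two regions of its parameter space. The model describes agents, such as families arranging marriages or traders seeking partners, who first look for a partner along existing ties. They recruit an outsider only when this search fails. Whether the community keeps expanding or turns inward thus depends on how easily a search gets stuck.

White \emph{et al.} simulated networks of $5000$ nodes and fitted the degree distribution by
\begin{equation}
p(k)=p_0\,k^{\delta}\,[1+(q-1)k/\kappa]_+^{-1/(q-1)},\label{ansatz}
\end{equation}
where the last factor is $e^{-k/\kappa}$ for $q=1$. Such fits have also been reported for related models \cite{Thurner}. To our knowledge no asymptotic result has been proved for the feedback model itself. The closest rigorous work concerns trees grown by preferential attachment \cite{RTV} or by random walks \cite{CJ,Friend,BBH}, where every step adds a node. Models mixing node and edge addition have been analyzed when the choice between the two is made with fixed probabilities \cite{KNB}. Trapping of self-avoiding walks has been studied on static networks \cite{Herrero}, and nearly complete graphs have been found in copying models \cite{Bhat}. In the feedback model, the trapping probability and the graph determine each other.

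We find a tree-like phase and a complete phase, and use them to disprove Eq.~(\ref{ansatz}) as a general law. The main difficulty is that the network grows forever. For any fixed $\beta>1$, dense regions may eventually appear. Searches entering them succeed, which makes the surroundings denser in turn. We show that for $\beta$ near $1$ this process cannot keep up with the growth of the tree. For $\beta>2$ we control the opposite danger, that newcomers attach to each other and start a tree outside the dense core.

Our tools include the continuous-time embedding of attachment trees \cite{RTV}, the reproductive value of a branching process \cite{JN}, and size-biased trees with a spine \cite{LPP,GB}. These are standard. The law $p^*$ below is due to Krapivsky, Redner and Leyvraz \cite{KRL}, and was proved for attachment trees in Ref.~\cite{RTV}. What is new is its stability, uniformly in time, under the feedback dynamics.

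\section{MODEL}

The network starts from one node, which acquires a neighbor in the first step. Each step is a \emph{search}, defined as follows \cite{White}.
\begin{itemize}
\item \textbf{\textit{Starting node}}. A node $i$ is chosen with probability proportional to $\deg(i)^\alpha$.
\item \textbf{\textit{Length}}. An independent integer $d\ge1$ is drawn with probability $d^{-\beta}/\zeta(\beta)$, where $\beta>1$.
\item \textbf{\textit{Path}}. A self-avoiding walk leaves $i$. It moves to an unvisited neighbor $l$ with probability proportional to $1+u(l)^\gamma$, where $u(l)$ counts the unvisited neighbors of $l$. For $\gamma=0$ the choice is uniform.
\item \textbf{\textit{Outcome}}. If the walk is trapped before completing $d$ steps, a new node is attached to $i$. We call this a \emph{birth}. Otherwise $i$ is joined to the endpoint, and we call this a \emph{closure}.
\end{itemize}
Since degree means number of neighbors, a closure between nodes that are already adjacent changes nothing. After $t$ steps there are $N_t$ nodes and $E_t\le t$ edges, and a fraction $p_t(k)$ of the nodes have degree $k$.

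In the proofs each node searches at rate $\deg^\alpha$ in continuous time. This produces the same sequence of graphs.

\section{RESULTS}

For $0\le\alpha<1$, define $\lambda>0$ and the probability distribution $p^*$ by
\begin{equation}
\sum_{n\ge1}\prod_{j=1}^n\frac{j^\alpha}{j^\alpha+\lambda}=1,\qquad
p^*(k)=\frac{\lambda}{k^\alpha}\prod_{j=1}^k\frac{j^\alpha}{j^\alpha+\lambda}.\label{pstar}
\end{equation}

\medskip\noindent\textbf{Theorem 1.} \emph{Let $\gamma=0$ and $0\le\alpha<1$. For every $\eta>0$ there is $\beta_0>1$ such that, for $1<\beta<\beta_0$, with probability at least $1-\eta$,}
\[
N_t\ge(1-\eta)t\ \text{ for all }t,\qquad \limsup_{t\to\infty}\sum_k|p_t(k)-p^*(k)|\le\eta .
\]

\noindent\textbf{Corollary.} \emph{Let $\gamma=0$ and $0<\alpha<1$. There are $n$ and $\eta_0>0$, depending only on $\alpha$, such that with probability tending to one as $\beta\downarrow1$,}
\[
\liminf_{t\to\infty}\ \inf_{p_0,\delta,q,\kappa}\ \max_{k\le n}|p_t(k)-p(k)|\ge\eta_0,
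\]
\emph{where $p$ is given by Eq.~(\ref{ansatz}).}

\medskip\noindent\textbf{Theorem 2.} \emph{Let $\alpha=0$ and $\gamma\ge0$.}

\emph{(i) If $\beta>2$, then with positive probability all but $o(N_t)$ nodes form a clique and}
\begin{equation}
N_t\sim\left[\frac{\beta\,t}{(\beta-1)\zeta(\beta)}\right]^{1/\beta}.\label{growth}
\end{equation}
\emph{On this event $p_t(k)\to0$ for every $k$. If the network starts from a complete graph on $m$ nodes, the probability tends to one as $m\to\infty$.}

\emph{(ii) If $\beta\le2$, then almost surely $\limsup 2E_t/N_t^2\le\zeta(2)-1<1$.}

\subsection{The tree-like phase}

Here $\gamma=0$, $0\le\alpha<1$ and $\varepsilon=\beta-1$. Since $\zeta(\beta)>1/\varepsilon$, every value of $d$ has probability at most $\varepsilon$.

\textbf{Closures slow down growth}. Put
\[
\psi(k)=\sum_{n\ge k}\prod_{j=k}^n\frac{j^\alpha}{j^\alpha+\lambda},\qquad \Delta_k=\psi(k+1)-\psi(k).
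\]
Then $\psi(1)=1$ and
\begin{equation}
\lambda\psi(k)=k^\alpha(1+\Delta_k).\label{eigen}
\end{equation}
We claim that
\begin{equation}
0\le\Delta_k\le\lambda-1<1 .\label{Delta}
\end{equation}
The first inequality holds term by term. The last holds because the sum in Eq.~(\ref{pstar}) increases with $\alpha$, decreases with $\lambda$, and equals $1$ at $\alpha=1$, $\lambda=2$.

The middle inequality is trivial for $\alpha=0$, where $\psi\equiv1$. For $\alpha>0$, let $X$ be the pure birth process with rates $j^\alpha$ started at $k$. Then $\psi(k)=\int_0^\infty e^{-\lambda s}\Ex X(s)^\alpha ds$. Jensen's inequality gives $\Ex X(s)\le k(1+s)^{1/(1-\alpha)}$, so $\psi(k)=O(k^\alpha)$. Subtracting consecutive cases of Eq.~(\ref{eigen}) gives
\[
(k+1)^\alpha(\Delta_{k+1}-\Delta_k)=\lambda\Delta_k-[(k+1)^\alpha-k^\alpha](1+\Delta_k).
\]
The bracket is positive and decreasing. If the right side were nonnegative for one $k$, then $\Delta_k>0$ and the right side would stay nonnegative for all larger $k$. Then $\psi$ would grow at least linearly, which is impossible. Hence $\Delta_k\le\Delta_1=\lambda-1$. In particular, $1\le\psi(k)\le k^\alpha\le\lambda\psi(k)$.

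Let $\Psi(s)=\sum_v\psi(\deg v)$ at time $s$, and let $U(s)$ count closures up to time $s$. A birth at a node of degree $k$ raises $\Psi$ by $1+\Delta_k$. By Eq.~(\ref{Delta}), a closure started there raises it by at most $1+\Delta_k-(2-\lambda)$. Fix a time $\sigma$, and let $A(u)$ sum the quantities $1+\Delta_k$ over the searches in $(\sigma,\sigma+u]$. By Eq.~(\ref{eigen}),
\[
\mathcal M(s)=\int_0^se^{-\lambda u}\,[dA(u)-\lambda\Psi(\sigma+u)\,du]
\]
is a martingale, and for $0\le r\le s$,
\begin{equation}
e^{-\lambda s}\Psi(\sigma+s)\le e^{-\lambda r}\Psi(\sigma+r)+\mathcal M(s)-\mathcal M(r)-(2-\lambda)\int_r^se^{-\lambda u}dU(\sigma+u).\label{drift}
\end{equation}
Given the past at $\sigma$, this implies $\Ex\Psi(\sigma+u)\le e^{\lambda u}\Psi(\sigma)$, and hence $\Ex\mathcal M(s)^2\le2\Psi(\sigma)$. By Doob's inequality,
\begin{equation}
\sup_s|\mathcal M(s)|\le\eta\Psi(\sigma)\label{doob}
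\end{equation}
fails with conditional probability at most $2/(\eta^2\Psi(\sigma))$. Thus closures must be rare whenever $\Psi$ grows at nearly the rate $\lambda$. We next show that it does.

\textbf{Families}. A \emph{family} is a tree grown from a root of initial degree $k$, in which every node gives birth at rate $\deg^\alpha$ and there are no closures. For a family, the above calculation shows that $e^{-\lambda s}\Psi$ has mean $\psi(k)$ and variance at most $2\psi(k)$.

Fix a time $T$. With each birth after $T$ we associate a uniform self-avoiding walk from the parent, in the tree as it stands just before the birth. The walk stops at a leaf or at the root. We mark as \emph{tainted} the nodes that the rest of the network might have influenced:
\begin{itemize}
\item The root is tainted from time $T$ on.
\item A node becomes tainted when one of its walks visits a tainted node.
\item Children born to a node at or after its tainting are tainted from birth.
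\end{itemize}
Other nodes are \emph{clean}. A clean node is \emph{live} if its component in the forest of clean nodes contains a leaf of the family. A clean component without a leaf produces no clean children, so a node that stops being live never becomes live again.

A \emph{branch} is a family whose root has initial degree $1$, with that edge leading to its parent. Let $\mu(s)$ be the total rate, at age $s$, of those births in a branch whose walks leave through this edge.

\medskip\noindent\textbf{Lemma 1.} $\bar\mu:=\sup_s\Ex\mu(s)<\infty$.

\emph{Proof.} If the root has degree $X(s)$, then $\mu(s)$ equals $X(s)^{\alpha-1}$ plus the average of $\mu$ over the branches of its children. The average is zero if there are none. Since $X(s)-1$ dominates a Poisson variable of mean $s$, we have $\Ex X(s)^{\alpha-1}\le s^{\alpha-1}$.

Let $s\ge2$. The process $X^{1-\alpha}$ has drift at most $1$, so $k=X(s/2)$ satisfies $k^{1-\alpha}\le2s$ with probability at least $1/2$. The number of children born in $(s/2,s]$ then dominates a Poisson variable of mean $k^\alpha s/2\ge k/4$. So the expected fraction of children younger than $s/2$ is at least a constant $c>0$.

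Put $a_n=\sup_{s\le2^n}\Ex\mu(s)$, which is finite because $\mu$ is at most the size of the branch. Given their birth times, the children found independent branches. For $2^n\le s\le2^{n+1}$ and $n\ge1$ we therefore have
\[
\Ex\mu(s)\le2^{-n(1-\alpha)}+(1-c)a_{n+1}+ca_n .
\]
Hence $a_{n+1}\le a_n+2^{-n(1-\alpha)}/c$, and $a_n$ is bounded. \hfill$\square$

\medskip
The next lemma says that taint spreads more slowly than the family grows. It is essential that $T$ does not depend on $\Theta$.

\medskip\noindent\textbf{Lemma 2.} \emph{Let $\eta>0$. If $T$ is large enough, then for all initial degrees $k$ and all $\Theta\ge T$,}
\[
\Ex\Bigl[e^{-\lambda\Theta}\sum_{v\ \mathrm{live\ at}\ \Theta}\psi(\deg v)\Bigr]\ge(1-\eta)\psi(k).
\]

\emph{Proof.} We use the size-biased law $Q$ \cite{LPP,GB}, under which one node, initially the root, carries a mark. A marked node of degree $j$ produces unmarked children at rate $j^\alpha\psi(j+1)/\psi(j)$. At rate $j^\alpha/\psi(j)\in[1,\lambda]$ it produces a child that takes over the mark. Unmarked nodes behave as usual, and so do the walks. For any property $\mathcal P$ of a node at time $\Theta$, the many-to-one formula reads
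\begin{equation}
\Ex\Bigl[e^{-\lambda\Theta}\sum_{v\text{ has }\mathcal P}\psi(\deg v)\Bigr]=\psi(k)\,Q(\text{the marked node has }\mathcal P).\label{many}
\end{equation}

Let $v_0,v_1,\dots$ be the \emph{spine} of successively marked nodes, with degrees $k_l(s)$. The other children of $v_l$ found \emph{side branches}. The node $v_l$ and its side branches are the \emph{sites} of \emph{level} $l$. The \emph{skeleton} records the birth times of all children of spine nodes. Given the skeleton, the side branches are independent ordinary branches. Set
\[
h=\frac1{16\bar\mu},\qquad\omega=2^{8/h+1},\qquad\theta=\frac1{16\omega},\qquad\tau_l=\max(T,8l).
\]
With probability tending to one as $T\to\infty$, uniformly in $k$, the skeleton has the following properties.

(S1) For every $l$, the node $v_{l+1}$ is born by time $\tau_l/2$.

(S2) For $l\ge1$ and $s\ge\tau_l$, we have $k_l(s)\ge4\omega$ and $k_l(s+1)\le(1+\theta)k_l(s)$.

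(S3) At each time $s\ge T$ there are at most $3s$ spine nodes. The sum of $1/\deg(\text{parent})$ over their births so far is at most $s^4$.

Indeed, the mark moves at rate at least $1$, so (S1) fails for $l$ with probability at most $2^{l+1}e^{-\tau_l/4}\le2e^{-T/8}(2/e)^l$. After passing on the mark, $v_l$ gains degree at rate $\deg^\alpha\ge1$. At an integer time $n\ge\tau_l-1$ its degree is therefore at least $n/4$, except with probability exponentially small in $n$. From degree $j$, growth by a factor $1+\theta$ within two time units has probability exponentially small in $j$. Summing over $n$ and $l$ gives (S2). Finally, the mark moves at rate at most $\lambda<2$, and a spine node gives birth at rate at most $3\deg$. So the sum in (S3) has mean $O(s^2)$, and Markov's inequality at integer times applies.

Fix such a skeleton. Say that a \emph{violation} occurs if a node of some level $l$ is tainted before $\tau_l$. Suppose there is none, and let $\tau_l\le\Theta<\tau_{l+1}$. Then the whole subtree of $v_{l+1}$ is clean at time $\Theta$. By (S1) it contains the marked node, which is therefore live. It remains to show that a violation is unlikely.

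By (S1), the first violation is caused by a walk. Consider the site containing the first tainted node on that walk, and the birth that first brought taint into that site. Repeat this until $v_0$ is reached. A side branch of $v_l$ can enter the sequence only if a walk reached it through $v_l$ while $v_l$ was clean. So its first taint came from one of its own walks, and not from $v_l$.

We obtain a \emph{chain} of distinct sites $v_0=S_0,S_1,\dots,S_r$ and increasing times $s_1,\dots,s_r$. At time $s_i$ a walk from $S_i$ enters $S_{i-1}$. For $i<r$, the time $s_i$ is at least $\tau_l$, where $l$ is the level of $S_i$. Moreover, $v_l$ is never followed by one of its own side branches. Because the sites are distinct, the expected number of chains factorizes over their links.

Give weight $\omega^l$ to a side branch of level $l$ and weight $\omega^{l+1}$ to $v_l$. Consider a link other than the last, within a time interval of length $h$, in which a walk from level $l$ enters a given site of level $j$. The walk first makes a specified choice at $v_l$. There are at most $k_l-1$ side branches, and a walk emerging from one of them makes this choice with probability $1/(k_l-1)$. So the expected number of such walks from side branches is at most $\bar\mu h$. By (S2), the expected number from $v_l$ itself is at most $\theta$.

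The walk must then make $D$ further specified choices, where $D=|l-j|$ if the site entered is a side branch, and $D=|l-j|-1$ if it is $v_j$. By (S2), each has probability at most $1/(2\omega)$. The weight of the new site is at most $\omega^D$ times that of the old one if the new site is a side branch, and at most $\omega^{D+1}$ times if it is $v_l$. Since $\sum_l2^{-D}\le4$, one link multiplies the expected total weight by at most
\[
4(\bar\mu h+\theta\omega)=\tfrac12 .
\]
Summing over any number of links within one interval gives a factor at most $2$. So the chains of such links completed by time $s$, each weighted by its last site, have expected total weight at most $\omega2^{s/h+1}$.

The last link occurs in some nonempty interval $[\tau_l,\tau_{l+1})$, so $l\ge T/8-1$. It starts at a level above $l$ and enters a site of level $j\le l$. By (S3), the expected number of walks in this interval that start above level $l$ and reach $v_l$ is $O(l^4)$. Such a walk enters the given site with probability at most $\omega^{j-l}$, which is at most $\omega^{-l}$ times the weight of that site. A violation therefore has probability at most a constant times
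\[
\sum_{l\ge T/8-1}l^4\,\omega^{-l}\,2^{8l/h}=\sum_{l\ge T/8-1}l^4\,2^{-l}.
\]
This tends to zero as $T\to\infty$. \hfill$\square$

\medskip
\textbf{Comparison with the network}. We now transfer this estimate to the model.

\medskip\noindent\textbf{Lemma 3.} \emph{Given $\eta>0$, there is $B_0$ such that the following holds for all sufficiently large $T$, all $\Theta\ge T$, and all sufficiently small $\varepsilon$. If $U(\sigma)\le\Psi(\sigma)$, then}
\begin{equation}
e^{-\lambda\Theta}\Psi(\sigma+\Theta)\ge(1-6\eta)\Psi(\sigma)-2B_0[U(\sigma+T)-U(\sigma)]\label{window}
\end{equation}
\emph{with conditional probability at least $1-C/\Psi(\sigma)$. The constant $C$ does not depend on $\sigma$ or $\varepsilon$.}

\emph{Proof.} At time $\sigma$ there are at most $N+U\le2\Psi$ edges. Nodes of degree above $K$ thus contribute at most $4K^{\alpha-1}\Psi$ to $\Psi$. Choose $K$ to make this at most $\eta\Psi$. Make each remaining node $x$ the root of an independent family, and measure time from $\sigma$.

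Let $Y_x$ be the quantity in square brackets in Lemma 2, capped at $B_0=3K/\eta$, and set to zero if the family has more than $B$ nodes at time $\Theta$. The uncapped quantity has second moment at most $3K\psi(\deg x)$, so the cap lowers its mean by at most $\eta\psi(\deg x)$. For $B$ large, depending on $\Theta$, we get $\Ex Y_x\ge(1-3\eta)\psi(\deg x)$. By Chebyshev's inequality, $\sum_xY_x\ge(1-5\eta)\Psi(\sigma)$ with the required probability.

We couple the families to the network. A family is \emph{spoiled} if a closure starts or ends at one of its nodes by time $T$, or ends at one of its live nodes after $T$. It is \emph{active} while it is unspoiled and has at most $B$ nodes. Up to time $T$, the nodes of an active family search at its birth times. After $T$ its live nodes do so, and the search follows the associated walk until that walk reaches a tainted node. All other randomness, including $d$, is fresh.

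By induction, these nodes have the same neighbors in the network as in the family. Indeed, a search from a live node whose associated walk avoids taint is trapped at a leaf. It either produces the same birth as in the family or spoils the family. In particular the search rates and step probabilities are the correct ones, so the coupling is valid. It gives
\[
e^{-\lambda\Theta}\Psi(\sigma+\Theta)\ge\sum_{x\text{ unspoiled}}Y_x .
\]

At most $2[U(\sigma+T)-U(\sigma)]$ families are spoiled by time $T$. Consider any later search, and continue its walk until it is trapped. Whenever the walk first enters a live component of an active family, it has probability at least $B^{-B}$ of proceeding directly to a leaf of that component, where it is trapped. The expected number of live nodes of active families on the walk is therefore at most $B(1+B^B)$. Since $d$ is independent of the walk, the search spoils an active family with probability at most $\varepsilon B(1+B^B)$.

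The total search rate is at most $\lambda\Psi$. On the event (\ref{doob}), the number of late spoilings thus has compensator at most $2\varepsilon B(1+B^B)e^{\lambda\Theta}\Psi(\sigma)$. The associated martingale has variance $O(\Psi(\sigma))$. For small $\varepsilon$, the number of late spoilings is at most $\eta\Psi(\sigma)/B_0$ with the required probability. Each spoiled family costs at most $B_0$, which proves Eq.~(\ref{window}). \hfill$\square$

\medskip
\textbf{Proof of Theorem 1}. Fix a small $\eta$, and take $B_0$ and $T\ge2$ from Lemma 3. Choose an integer $n\ge36B_0e^{\lambda T}/(2-\lambda)$ and put $\Theta=(n+1)T$. Call a multiple $\sigma$ of $T$ \emph{quiet} if
\[
U(\sigma+T)-U(\sigma)\le\eta\Psi(\sigma)/(2B_0).
\]
Suppose that Eqs.~(\ref{doob}) and (\ref{window}) hold at a quiet time. Then $e^{-\lambda\Theta}\Psi(\sigma+\Theta)\ge(1-7\eta)\Psi(\sigma)$, and Eq.~(\ref{drift}) gives, for $0\le s\le\Theta$,
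\begin{equation}
1-9\eta\le\frac{e^{-\lambda s}\Psi(\sigma+s)}{\Psi(\sigma)}\le1+2\eta,\qquad
\int_0^\Theta e^{-\lambda u}dU(\sigma+u)\le\frac{9\eta\Psi(\sigma)}{2-\lambda}.\label{good}
\end{equation}
One of the intervals $(iT,(i+1)T]$, $1\le i\le n$, carries at most $1/n$ of the integral. For that $i$, put $\sigma'=\sigma+iT$. Then
\[
U(\sigma'+T)-U(\sigma')\le\frac{18e^{\lambda T}\eta}{(2-\lambda)n}\Psi(\sigma'),
\]
so $\sigma'$ is quiet. Also $\Psi(\sigma')\ge e^{(\sigma'-\sigma)/2}\Psi(\sigma)\ge2\Psi(\sigma)$.

Suppose that no closure occurs up to time $\sigma_0+T$, where $\sigma_0$ is a multiple of $T$, and that $\Psi(\sigma_0)\ge\Psi_0$. Iterating from $\sigma_0$ and summing a geometric series gives
\begin{equation}
U(s)\le\frac{54}{2-\lambda}\,\eta\,\Psi(s)\quad\text{for all }s.\label{few}
\end{equation}
For small $\eta$ this also maintains the hypothesis $U\le\Psi$ of Lemma 3.

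The quiet times are not stopping times. We therefore take a union bound over all multiples $\sigma\ge\sigma_0$ of $T$ at which $U(\sigma)\le\Psi(\sigma)$ and $\Psi(\sigma)\ge\Psi_0e^{(\sigma-\sigma_0)/2}$. These conditions are determined at time $\sigma$, and they hold at every time used in the iteration. The probability that Eq.~(\ref{doob}) or (\ref{window}) fails at any such time is $O(1/\Psi_0)$.

Choose $\Psi_0$ large, and then $\sigma_0$ so that the process without closures has $\Psi(\sigma_0)\ge\Psi_0$ with high probability. A search is a closure with probability at most $\varepsilon N$, so the initial assumption holds with high probability for small $\varepsilon$. Thus Eq.~(\ref{few}) holds with probability at least $1-\eta$. Since $\Psi\le2E_t\le2t$, it yields $N_t\ge(1-O(\eta))t$ for all $t$.

For the degrees, fix an accuracy $\eta_1$ and put $L=\ln(1/\eta_1)$. We take $\eta$ much smaller than $\eta_1$, and $T\ge L$. Under $Q$, the degree of the marked node is a Markov chain that jumps to $1$ at rate at least $1$. Its stationary law is $\pi(j)\propto\psi(j)p^*(j)$, because $(j^\alpha+\lambda)p^*(j)=(j-1)^\alpha p^*(j-1)$ for $j\ge2$. At time $L$ its law is therefore within $\eta_1$ of $\pi$, from any initial degree.

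Repeat the first stage of the coupling in Lemma 3 during $[s,s+L]$, now counting nodes of degree $j$ and using Eq.~(\ref{many}). If $N^{(j)}$ is their number in the network, we obtain
\[
e^{-\lambda L}\psi(j)N^{(j)}(s+L)\ge[\pi(j)-O(\eta_1)]\Psi(s)-2B_1U(s+L).
\]
Here the cap $B_1$ depends only on $\eta_1$ and $\alpha$, and the conditional failure probability is $O(1/\Psi(s))$ when $U(s)\le\Psi(s)$. Since $\Psi$ grows exponentially, the conditional Borel--Cantelli lemma gives this inequality for all large $s\in\eta_1\mathbb N$.

By Eqs.~(\ref{good}) and (\ref{few}), the last term is $O(\eta_1)\Psi(s)$ once $\eta$ is small enough, and $\Psi(s+L)\le(1+O(\eta))e^{\lambda L}\Psi(s)$. So the probability vector $\psi(j)N^{(j)}/\Psi$ is at least $\pi(j)-O(\eta_1)$ in any fixed finite set of coordinates. This makes it as close to $\pi$ in $\ell^1$ as we wish. Dividing by $\psi(j)\ge1$ and normalizing gives the same for $p_t$ and $p^*$. Between consecutive mesh times, Eqs.~(\ref{good}) and (\ref{few}) allow only $O(\eta_1N)$ steps. The conclusion therefore holds at all large times. \hfill$\square$

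\medskip
\textbf{Proof of the Corollary}. By Theorem 1, it suffices to show that $p^*$ is not a pointwise limit of functions of the form (\ref{ansatz}). Suppose that it is. Where such a function is positive, its logarithm is a linear combination of $1$, $\ln k$ and $g_c(k)=c^{-1}\ln(1+ck)$, where $c=(q-1)/\kappa$ and $g_0(k)=k$.

Since $p^*$ is positive everywhere, we may pass to a subsequence along which $c$ converges in $[0,\infty]$. If $c\to\infty$, replace $g_c$ by $c\ln[1+1/(ck)]$, which leaves the span unchanged and tends to $1/k$. In every case the limit $g$ is strictly convex in $\ln k$. So $1$, $\ln k$ and $g$ are linearly independent on $\{1,2,3\}$, the coefficients converge, and $\ln p^*$ lies in the span of these three functions.

Hence $\ln p^*(k)$ is either $O(\ln k)$ or asymptotic to a nonzero multiple of $k$. But Eq.~(\ref{pstar}) gives $\ln p^*(k)\sim-\lambda k^{1-\alpha}/(1-\alpha)$, a contradiction. \hfill$\square$

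\subsection{The complete phase}

Here $\alpha=0$, so every node searches at rate $1$.

\textbf{Proof of Theorem 2(ii)}. A search with $d\ge N$ is a birth, and
\[
\Pb(d\ge N)\sim\frac{N^{1-\beta}}{(\beta-1)\zeta(\beta)}.
\]
The numbers of steps spent at successive sizes are thus dominated by independent geometric variables. By the strong law, the right side of Eq.~(\ref{growth}) is an almost sure asymptotic lower bound for $N_t$. If $\beta<2$, this gives $E_t/N_t^2\to0$. If $\beta=2$, steps with $d=1$ add no edge, so $E_t\le[1-1/\zeta(2)+o(1)]t$. Combining this with $N_t^2\ge[2/\zeta(2)-o(1)]t$ proves the claim. \hfill$\square$

\medskip
\textbf{Setting for Theorem 2(i)}. Every complete graph is reached with positive probability, by adding nodes one at a time and connecting them through searches with $d=2$. So we start from a complete graph on $m$ nodes, with $m$ large. We write $\lesssim$ for inequalities up to constants independent of $m$. Put
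\[
b=\tfrac12\min(\beta-2,1),\qquad a=b/100 .
\]
Number the nodes in order of birth. A node $v>m$ is an \emph{infant} until age $v^a$, a \emph{junior} until age $v^b$, and an \emph{adult} from age $v^{1+a}$. The initial nodes are adults. A node that is neither infant nor adult is an \emph{adolescent}. Let $\vartheta$ be the first time one of the following fails.

(C1) The adults form a clique.

(C2) An adolescent of age $u$ has at least $\theta\min(u,N)$ adult neighbors. The constant $\theta>0$ is chosen below.

(C3) For $v>m$ and $u\le v^{1+a}$, at most $\lceil3/a\rceil+uv^{2a-b}$ nodes are born in the first $u$ time units of the life of $v$.

(C4) An infant $v$ has degree at most $4v^a$.

(C5) No infant is adjacent to a junior, and no junior has made an irregular search, as defined below.

All estimates refer to times before $\vartheta$. By (C3), every non-adult $v$ satisfies $v\sim N$. There are $O(1)$ infants, $O(N^{2a})$ juniors and $o(N)$ non-adults. Put $\phi_w=1/\min(\text{age of }w,N)$ for adolescents and $\phi_w=1/N$ for adults. Summing (C3) over dyadic ranges of age gives
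\[
Z:=\sum_{\text{adolescents}}\phi_w\lesssim N^{-a},\qquad
Z_1:=\sum_{\text{non-junior adolescents}}\phi_w\lesssim N^{3a-b}.
\]
For an infant $v$, put $\rho(v)=\sum_{w\sim v}\phi_w$. Let $S$ be the sum of $\rho(v)$ over infants. By (C4) and (C5), $S\lesssim N^{a-b}$.

\textbf{A single walk}. Fix $\eta\in(0,1/2]$. Follow a walk for at most $(1-\eta)N$ steps, stopping if it steps onto an infant. At least $\eta N/2$ adults remain unvisited. Each has routing weight of order $N^\gamma$, and no node has weight above $2N^\gamma$. So from an adult the walk steps to any given node with probability $\lesssim1/N$, and to any given unvisited adult with probability $\gtrsim1/N$. Divide the steps into a constant number $R$ of blocks, so short that these upper bounds sum to at most $1/8$ in each block.

Call the walk \emph{depleting}, and stop it, if some adolescent has less than a fraction $2^{-R}$ of its adult neighbors unvisited. Until then the walk cannot be trapped at a non-infant $w$. By (C2), it steps from $w$ to any given node with probability at most $C\phi_w$.

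Suppose an adolescent has $n'$ unvisited adult neighbors at the start of a block. Each adolescent is visited at most once, so the conditional probabilities of stepping into this set sum, over the block, to at most $n'/8+CZn'+1\le n'/4$. By the Chernoff bound for adapted indicators, more than half of the set is visited with probability at most $e^{-cn'}$, for some $c>0$. Since $n'\gtrsim N^a$, a union bound shows that the walk is depleting with probability at most $\exp(-N^{a/2})$.

Let $X_n$ be the position of the walk. Let $u_n$ be the expectation of $\phi_{X_n}$ on the event that the walk has not been stopped. Then $\Pb(X_{n+1}=y)\le Cu_n$ for every $y$, and so
\begin{equation}
u_{n+1}\le1/N+CZu_n .\label{rec}
\end{equation}
For a walk from a non-infant $x$ the recursion starts with $u_0=\phi_x$. For an infant $x$ it starts with $u_1\le\rho(x)$. One step after this starting index, and from then on, every infant $v$ satisfies
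\begin{equation}
\Pb(X_{n+1}=v)\le C\sum_{w\sim v}\Pb(X_n=w)\phi_w\le C^2\rho(v)u_{n-1}.\label{enter}
\end{equation}

Take $\eta=1/2$. Call a search \emph{irregular} if $d>N/2$ or its walk is depleting. This has probability $\lesssim N^{-1-2b}$. Since $\Ex d<\infty$ and $CZ\le1/2$, Eqs.~(\ref{rec}) and (\ref{enter}) give the following bounds for regular searches.

(P1) A search from a non-infant $x$ steps onto the infant $v$ with probability $\lesssim\phi_x[\mathbf 1_{x\sim v}+\rho(v)]$.

(P2) A search from an infant $x$ steps onto another infant with probability $\lesssim\rho(x)$. It ends at any given non-neighbor with probability $\lesssim\rho(x)$.

Since $\sum_x\phi_x\le2$, regular searches step onto infants at total rate $\lesssim S$. Every birth comes from such a search or from an irregular one. Hence
\begin{equation}
\text{birth rate}\lesssim N^{-2b}+S\lesssim N^{a-b}.\label{birthrate}
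\end{equation}

\textbf{Conditions (C1)--(C4) persist}. By Eq.~(\ref{birthrate}), the $j$th birth after $v$ occurs within time $jv^{b-2a}$ with probability at most $(Cv^{-a})^j$. So (C3) fails for $v$ with probability $\lesssim v^{-2}$. An infant gains edges at rate at most $1$ from its own searches and at rate $o(1)$ from others. So (C4) fails for $v$ with probability exponentially small in $v^a$.

Let $r=\lceil1/a\rceil+3$. A walk from any node steps onto an infant within $r$ steps with probability $o(1)$. By Eq.~(\ref{rec}), $X_r$ is an adolescent with probability $o(N)[2/N+(CZ)^{r-2}]=o(1)$. So $X_r$ is an adult with probability $1-o(1)$, and the next step reaches each unvisited adult with probability $\gtrsim1/N$.

Taking $d=r+1$, a node with fewer than $0.8N$ adult neighbors gains one at rate at least some $\theta'>0$, which does not depend on $\theta$. Except with probability exponentially small in $v^a$, node $v$ therefore has at least $\min(\theta'u/2,0.8v)$ adult neighbors at every adolescent age $u$. This gives (C2) with $\theta=\min(\theta',1)/2$.

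It also shows that, while the age of $v$ is between $v^{1+a}/2$ and $v^{1+a}$, both $v$ and any $w<v$ have at least $0.7N$ adult neighbors. They then share at least $0.4N$, and searches from $v$ with $d=2$ join them at rate $\gtrsim1/N$. The chance that they are still unjoined when $v$ becomes adult is exponentially small in $v^a$. Summing over nodes, one of (C1)--(C4) is the first to fail with probability $\lesssim1/m$.

\textbf{Condition (C5) persists}. Write $S=S_0+S_1$, the contributions of adult and adolescent neighbors. Then $S_0\lesssim N^{a-1}$, and $S_0=0$ when there is no infant. Put
\[
J=\Ex\int_0^\vartheta N^{b/2}S_1\,ds .
\]
A new edge between an infant and a non-junior adolescent $w$ adds $\lesssim N^{b/2+a}\phi_w$ to the integral. Such an edge comes from an irregular search by $w$, from a search by $w$ that steps onto an infant, or from a search by an infant that ends at $w$. By (P1) and (P2), the total rate of these events, weighted by $\phi_w$, is
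\[
\lesssim N^{-1-2b}Z+N^{-b}S+Z_1S\lesssim N^{-1-2b}Z+N^{3a-b}S .
\]
Each node $v$ contributes $\lesssim v^a$ to $\int Z\,ds$ and $\lesssim v^{2a-1}$ to $\int S_0\,ds$. Therefore
\[
J\lesssim\sum_{v>m}\bigl(v^{2a-1-3b/2}+v^{6a-1-b/2}\bigr)+m^{4a-b}J .
\]
We first stop at a finite size, so that $J$ is finite, and then remove the cutoff. This gives $J\lesssim m^{-b/4}$.

The expected number of irregular searches by juniors is $\lesssim\sum_{v>m}v^{-1-b}\lesssim m^{-b}$. Otherwise (C5) can fail only if a search by a junior steps onto an infant, or a search by an infant ends at a junior. Either event requires an infant and another junior to coexist. By (P1) and (P2), the rate of these events is then $\lesssim N^{2a}S$.

The part $S_1$ contributes $\lesssim J$ in expectation. Coexistence occurs only during the infancy of a node that was born while a junior was present. Each such birth thus contributes $\lesssim N^{4a-1}$ through $S_0$. By Eq.~(\ref{birthrate}), these contributions have expected sum
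\[
\lesssim\Ex\int_0^\vartheta N^{4a-1}\bigl(N^{-2b}\mathbf 1_{\text{a junior is present}}+S\bigr)ds
\lesssim\sum_{v>m}\bigl(v^{4a-1-b}+v^{6a-2}\bigr)+J .
\]
Altogether $\Pb(\vartheta<\infty)\lesssim m^{-b/4}$. On the event $\vartheta=\infty$, all but $o(N)$ nodes form a clique.

\textbf{The growth law}. Call a birth \emph{induced} if it comes from a regular search. Induced births occur at rate $\lesssim S$, and
\[
\Ex\int_0^\vartheta N^{-1/2}S\,ds\lesssim\sum_{v>m}v^{2a-3/2}+J<\infty .
\]
On $\vartheta=\infty$, only $O(\sqrt N)$ of the first $N$ births are therefore induced, almost surely.

Now fix any $\eta\in(0,1/2)$. By Eqs.~(\ref{rec}) and (\ref{enter}), a walk steps onto an infant within $(1-\eta)N$ steps with probability $o(1)$, independently of $d$. So a search produces a non-induced birth with probability at most $(1+o(1))\Pb(d>(1-\eta)N)$. Unless an induced birth ends it, the stay at size $N$ is thus at least a geometric variable with this parameter. These variables can be taken independent. The sizes ended by induced births remove only $O(N^{\beta-1/2}\ln N)$ from their sum.

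The strong law now gives $t\ge[(1-\eta)^{\beta-1}-o(1)](\beta-1)\zeta(\beta)N_t^\beta/\beta$. The lower bound on $N_t$ in the proof of part (ii) holds for every $\beta>1$. Letting $\eta\to0$ proves Eq.~(\ref{growth}). \hfill$\square$

\section{CONCLUSIONS}

We have shown that the competition between cycle formation and node addition can be decided either way. At $\alpha=\gamma=0$, the same local rule yields a network with $N_t\approx t$ for $\beta$ near $1$ and, with positive probability, an almost complete network with $N_t\propto t^{1/\beta}$ for $\beta>2$. For $\alpha=0$, the threshold for completeness is exactly $\beta=2$, whatever the routing parameter. The $q$-exponential hypothesis fails in the complete phase because the degrees escape to infinity. In the tree-like phase with $0<\alpha<1$ it fails already at finitely many degrees, even when its parameters are refitted at every size.

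These results have limits. Our $\beta_0$ is not explicit, so we make no claim about the values $\beta=1.2$ and $1.4$ tabulated in Ref.~\cite{White}. Equation~(\ref{ansatz}) may remain a good approximation there. Theorem 1 does not assert that $p_t$ converges at fixed $\beta$, and it does not determine the far tail. The tree-like phase for $\gamma>0$ or $\alpha=1$, and the point between $\beta_0$ and $2$ at which linear growth ends, remain open.

\end{document}
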